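\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CS}[1]{\ensuremath{\mathbf{CS}_{#1}}}
\newcommand{\CB}[1]{\ensuremath{\mathbf{CB}_{#1}}}
\newcommand{\HH}[2]{\ensuremath{\mathbf{HH}^{#1}_{#2}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large A Short Derivation of the Bifurcations and Monodromy\\
of the Axially Symmetric $1{:}1{:}{-}2$~Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the bifurcation diagram that Efstathiou,
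Han{\ss}mann and Marchesiello obtained for the detuned, axially
symmetric $1{:}1{:}{-}2$~resonance. One substitution parametrises all
centre-saddle and cusp bifurcations by factorised polynomials, from
which the families and their ranges can be read off. We also recover
the monodromy, by counting winding numbers.
\end{abstract}

\section{Introduction}

Let $z = (z_1,z_2,z_3) \in \C^3$ describe three oscillators, with
equations of motion
$\dot z_j = 2\ii\,\partial H/\partial \bar z_j$, and put
\[
   R = \frac{|z_1|^2+|z_2|^2}{2}, \quad
   N = \frac{|z_1|^2-|z_2|^2}{2}, \quad
   L = R - |z_3|^2, \quad
   Z = X + \ii Y = z_1z_2z_3 .
\]
The function $L$ is the oscillator in $1{:}1{:}{-}2$~resonance and $N$
generates the axial symmetry. Up to a function of the integrals $N$
and~$L$, the normal form of order~$4$ studied in~\cite{EHM} is
$X + \lambda R + \frac12\kappa R^2$, where $\lambda$ measures the
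detuning. For $\kappa \ne 0$, multiplying $\lambda$ by~$\kappa$, the
quantities $R,N,L$ by~$\kappa^2$, and $X,Y$ and the energy
by~$\kappa^3$ turns this into
\begin{equation}\label{ham}
   \cH_\lambda \;=\; X + \lambda R + \tfrac12 R^2 .
\end{equation}
Fixing $N=\mu$ and $L=\ell$ and reducing the symmetries leaves one
degree of freedom. The \emph{bifurcation diagram} consists of the
$(\lambda,\mu,\ell)$ at which an equilibrium of this reduced system
degenerates.

The main result of Efstathiou, Han{\ss}mann and Marchesiello
\cite[proposition~11]{EHM} lists all parts of this diagram, with their
types and exact parameter ranges. Their proof looks for the triple
roots of a quartic. Elimination leads to a quadratic equation
for~$\mu^2$, and one has to decide when each of its two solutions
belongs to a point of the phase space. This is done separately for
$\lambda=0$, for $\lambda=\frac12$ and on the remaining intervals. It
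involves inequalities between radicals, some of which are checked by
computer.

We keep the reduction and the quartic of~\cite{EHM}, but avoid the
elimination. The equilibria lie on a cubic curve, and we take as
unknown the slope of the chord from the equilibrium to one of the
roots of the cubic. The conditions for a triple root are then solved
by completing a square, for all $\lambda$ at once. The inequalities
that remain are
\[
   (1-r^2)(1-\theta r) > 0 \quad\text{and}\quad
   (1-r^2)(1-\theta^2) \ge 0
\]
in two free parameters $r$ and~$\theta$. No result of~\cite{EHM} is
assumed. From the literature we take only the standard criteria that
name the bifurcations, and these are stated where they are used.

Section~\ref{kin} recalls the reduced phase space. The bifurcation
diagram is derived in section~\ref{dyn}, where lemma~\ref{key} is the
new step and proposition~\ref{main} the result. Section~\ref{mon},
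which is not needed for that proof, treats the monodromy.
Section~\ref{con} concludes, and the appendix matches our notation
with that of~\cite{EHM}.

\section{Kinematics}\label{kin}

The flows of $N$ and $J = \frac12(N+L)$ generate the torus~$\T^2$ of
all rotations of $z_1,z_2,z_3$ by angles with sum zero. On the level
$N=\mu$, $L=\ell$ we have
\[
   |z_j|^2 = R - e_j , \qquad (e_1,e_2,e_3) = (-\mu,\mu,\ell).
\]
A $\T^2$--orbit is determined by the $|z_j|$ and~$Z$, so the reduced
phase space is the surface
\[
   \cP_{\mu\ell}: \quad X^2+Y^2 = P(R) := (R^2-\mu^2)(R-\ell),
   \qquad R \ge R_{\min} := \max(|\mu|,\ell).
\]
As $P$ increases from $0$ to~$\infty$ on this range, $Z$ maps
$\cP_{\mu\ell}$ homeomorphically onto~$\C$. The point $Z=0$ is the
\emph{tip}.

Let $W_j$ be the open sector of the $(\mu,\ell)$--plane where $e_j$
exceeds the other two roots of~$P$. Over the sectors $\cP_{\mu\ell}$
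is smooth. They are separated by three \emph{walls}, the $k$th being
$e_i=e_j>e_k$ with $\{i,j,k\}=\{1,2,3\}$. There the tip is conical and
represents the normal $k$--mode $z_i=z_j=0$. For $\mu=\ell=0$ the tip
represents $z=0$.

\section{Dynamics}\label{dyn}

The reduced equations of motion are
\begin{equation}\label{eom}
   \dot R = 2Y, \qquad
   \dot Z = \ii\bigl(P'(R) + 2(\lambda+R)Z\bigr).
\end{equation}
Hence equilibria have $Y=0$, and a smooth tip is never an equilibrium.
For $\mu=\ell=0$ we have $\cH_\lambda = \lambda R + O(R^{3/2})$, so
this tip is a strict local extremum except at $\lambda=0$, the
resonance itself. We are left with the \emph{regular} equilibria
$(R,X,Y)=(a,x,0)$, $a>R_{\min}$, and with the conical tips.

\subsection{Regular equilibria}

Near a regular equilibrium let $f$ be the branch of $\pm\sqrt P$ with
$f(a)=x\neq0$. Then
\[
   \cH_\lambda = U(R) - \frac{Y^2}{X+f(R)}, \qquad
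   U(R) = f(R) + \lambda R + \tfrac12R^2 .
\]
In the co-ordinates $R$ and $Y/\sqrt{|X+f|}$ this is the potential~$U$
plus or minus a square. Thus $U'(a)=0$, and the equilibrium is
degenerate if also $U''(a)=0$. In that case one has, see~\cite{Han},
\begin{itemize}
\item a \emph{centre-saddle bifurcation} if $U'''(a)\ne0$ and $U'(a)$
  has non-zero derivative with respect to the parameters;
\item a \emph{cusp bifurcation} if $U'''(a)=0\ne U^{(4)}(a)$ and the
  derivative of $(U'(a),U''(a))$ with respect to the parameters has
  rank~$2$.
\end{itemize}
Let $h$ be the energy. Following~\cite{EHM} we put
$X_1(R) = h-\lambda R-\frac12R^2$ and $F = X_1^2-P$. With
\[
   s = R-a, \qquad w = \lambda+a, \qquad
   p = a^2-\mu^2, \qquad q = a-\ell
\]
we have $X_1 = x-ws-\frac12s^2$ and $P=(p+2as+s^2)(q+s)$, whence
\begin{equation}\label{F}
   F = (x^2-pq) - (2xw+p+2aq)\,s + (w^2-2a-x-q)\,s^2
       + (w-1)\,s^3 + \tfrac14s^4 .
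\end{equation}

\begin{lemma}\label{type}
A point $(a,x,0)$ with $a>R_{\min}$ is a degenerate equilibrium if and
only if
\begin{equation}\label{three}
   x^2 = pq, \qquad 2xw+p+2aq = 0, \qquad w^2-2a = x+q .
\end{equation}
It undergoes a centre-saddle bifurcation if $w\ne1$ and a cusp
bifurcation if $w=1$.
\end{lemma}

\begin{proof}
The first equation puts the point on~$\cP_{\mu\ell}$. We have
$F = -(U-h)(f+X_1)$, and the last factor equals $2x\neq0$ at~$a$. So
$F$ and $U-h$ vanish to the same order at~$a$, and \eqref{F} displays
this order.

It remains to check the unfoldings. We have
$\partial_\lambda(U',U'')=(1,0)$, which settles $w\ne1$.
Differentiating $\partial_\ell U = -f/(2(R-\ell))$ twice, with
$(f,f',f'')=(x,-w,-1)$ at~$a$, gives
$\partial_\ell U''(a) = -X_1(\ell)/q^3$. For $w=1$ this is non-zero,
because $X_1(\ell)^2 = F(\ell) = \frac14q^4$.
\end{proof}

\begin{lemma}\label{key}
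The degenerate regular equilibria occur exactly at
\begin{equation}\label{par}
\begin{aligned}
   \lambda &= \tfrac12(1-\theta r^3), &\qquad
   a &= \tfrac12(1-r^2)(1-\theta r), \\
   \mu^2 &= \tfrac14(1-r^2)^3(1-\theta^2), &
   \ell &= a - \tfrac14(r-\theta)^2 ,
\end{aligned}
\end{equation}
where $\theta\ne r$ and $(r,\theta)$ lies in the rectangle
$0\le r<1$, $|\theta|\le1$ or in the quadrant $r>1$, $\theta\ge1$.
Moreover $w = 1-\frac12r(r+\theta)$.
\end{lemma}

\begin{proof}
The condition $a>R_{\min}$ means $a,p,q>0$. Substitute $x=(u-1)q$. The
first equation of~\eqref{three} becomes $p=(1-u)^2q$. Inserting this
in the second, dividing by~$q$ and completing the square, we turn the
other two into
\begin{equation}\label{square}
   (w+u-1)^2 \;=\; w^2-2a \;=\; uq .
\end{equation}
Hence $u=r^2$ with $r\ge0$. Write $q=\frac14(r-\theta)^2$, choosing
the sign of $r-\theta\neq0$ so that
\begin{equation}\label{root}
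   w+r^2-1 \;=\; \tfrac12 r(r-\theta).
\end{equation}
This gives~$w$. Next \eqref{square} yields
$2a = (1-u)(2w+u-1) = (1-r^2)(1-\theta r)$. The rest of~\eqref{par}
follows from $\lambda=w-a$, $\ell=a-q$ and
\[
   \mu^2 = a^2-p
   = \tfrac14(1-r^2)^2\bigl[(1-\theta r)^2-(r-\theta)^2\bigr].
\]
Conversely, let $r\ge0$ and $\theta\ne r$ be such that \eqref{par}
gives $a>0$ and $\mu^2\ge0$. Then $r\ne1$, so $p,q>0$, and the steps
can be reversed. For $r<1$ the two inequalities amount to
$|\theta|\le1$ and for $r>1$ to $\theta\ge1$.
\end{proof}

\subsection{Hamiltonian Hopf bifurcations}\label{hopf}

On the $k$th wall the tip lies at $a=e_i=e_j$. We keep the notation
$s=R-a$, $w=\lambda+a$ and put $d=a-e_k>0$. One circle in~$\T^2$
serves to make $z_k=\sqrt{d+s}$ positive. This leaves two degrees of
freedom $(z_i,z_j)$ with a circle symmetry of weights $1{:}{-}1$. In
terms of $\xi+\ii\eta=z_iz_j$ the reduced phase space is the standard
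cone $s=\sqrt{\xi^2+\eta^2}$, and
\begin{equation}\label{cone}
   \cH_\lambda - h_c \;=\; \xi\sqrt{d+s} + ws + \tfrac12s^2 ,
\end{equation}
where $h_c$ is the energy of the tip. For $w^2>d$ the tip is a strict
local extremum, and the normal mode is stable. For $w^2<d$ its energy
level cuts the cone transversely, and the mode is unstable. The tip is
degenerate for $w^2=d$, when the level is tangent to a generator of
the cone.

We use the same geometric criteria as~\cite{EHM}, going back
to~\cite{vdM85,HM,vdM96}. Choose the sign of $\cH_\lambda-h_c$ so that
at the tangency its linear part is non-negative on the cone. Expand it
along the generator, also for nearby parameters, as
$\nu_1s+\nu_2s^2+\nu_3s^3+\cdots$. One has
\begin{itemize}
\item a \emph{Hamiltonian Hopf bifurcation} if $\nu_1$ passes through
  zero with non-zero speed and $\nu_2\ne0$, \emph{supercritical} for
  $\nu_2>0$ and \emph{subcritical} for $\nu_2<0$;
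\item a \emph{degenerate Hamiltonian Hopf bifurcation} if
  $\nu_1=\nu_2=0\ne\nu_3$ and the derivative of $(\nu_1,\nu_2)$ with
  respect to the parameters has rank~$2$.
\end{itemize}

\begin{lemma}\label{tips}
The conical tip is degenerate exactly on the three parabolas
\[
   (\lambda,\mu,\ell) =
   (w-\tfrac12w^2,\ \pm\tfrac12w^2,\ \tfrac12w^2)
   \quad\text{and}\quad
   (\lambda,\mu,\ell) = (w,\ 0,\ -w^2), \qquad w\ne0 .
\]
It undergoes a Hamiltonian Hopf bifurcation, which is subcritical for
$w<1$, degenerate for $w=1$ and supercritical for $w>1$.
\end{lemma}

\begin{proof}
We have $(a,d)=(\ell,2\ell)$ on the walls $\mu=\pm\ell$ and
$(a,d)=(0,-\ell)$ on the wall $\mu=0$, so $w^2=d$ gives the parabolas.
Let $\sigma=\sgn w$. The generator is $\xi=-\sigma s$, and expanding
$\sigma$ times~\eqref{cone} along it yields
\[
   \nu_1 = \sigma(\lambda+a)-\sqrt d, \qquad
   \nu_2 = \tfrac12\bigl(\sigma-d^{-1/2}\bigr), \qquad
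   \nu_3 = \tfrac18d^{-3/2}\neq 0 .
\]
At the tangency $\nu_2=(w-1)/(2\sqrt d)$. Finally
$\partial_\lambda\nu_1\ne0$, $\partial_\lambda\nu_2=0$ and
$\partial_d\nu_2\ne0$.
\end{proof}

\subsection{Bifurcation diagram}

The three lemmas determine the diagram. To state it in the form given
in~\cite{EHM} we only have to pass from $(r,\theta)$ to the parameters
$(\lambda,a)$. Put
\[
   c = \sqrt[3]{1-2\lambda}, \qquad
   a_0 = \tfrac12(1-c)(1-c^2), \qquad
   a_\pm = 1-\lambda\pm\sqrt{1-2\lambda}.
\]
With $w=\lambda+a$ and $\Delta=w^2-2a$, define $\mu_\pm\ge0$ and
$\ell_\pm$ by
\begin{equation}\label{muell}
\begin{aligned}
   (1-2\lambda)(a^2-\mu_\pm^2)
      &= 2\Delta\bigl(\lambda w-a\pm|\lambda|\sqrt\Delta\,\bigr), \\
   2\lambda(a-\ell_\pm) &= a^2-\mu_\pm^2+2w\Delta ,
\end{aligned}
\end{equation}
extending $\mu_-$ and $\ell_-$ continuously to $\lambda=\frac12$.

\begin{table}[tb]
\centering\small
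\begin{tabular}{lll}
\toprule
Family & $(\lambda,\mu,\ell)$ & Range \\
\midrule
\multicolumn{3}{l}{\emph{Centre-saddle}} \\
\CS{1}, \CS{2} & $(\lambda,\mp\mu_-,\ell_-)$
   & $\lambda<\frac12$, \ $0<a<a_-$ \\
 & & or $\frac12\le\lambda<1$, \ $0<a<1-\lambda$ \\
\CS{3} & $(\lambda,\pm\mu_+,\ell_+)$
   & $\lambda<\frac12$, \ $a_0\le a<a_-$ \\
\CS{4} & $(\lambda,\pm\mu_-,\ell_-)$
   & $\frac12<\lambda<1$, \ $1-\lambda<a\le a_0$ \\
\midrule
\multicolumn{3}{l}{\emph{Cusp}} \\
\CB{1}, \CB{2} &
   $(\lambda,\mp(\lambda-\sqrt{2\lambda-1}),1-\lambda-\sqrt{2\lambda-1})$
   & $\frac12<\lambda<1$ \\
\CB{3} & $(\frac12,\mu,\frac14+\mu^2)$ & $|\mu|<\frac12$ \\
\midrule
\multicolumn{3}{l}{\emph{Hamiltonian Hopf: subcritical $(-)$,
   supercritical $(+)$, degenerate $(0)$}} \\
\HH{-}{1}, \HH{-}{2} & $(\lambda,\pm a_-,a_-)$
   & $\lambda<\frac12$, \ $\lambda\ne0$ \\
\HH{-}{3} & $(\lambda,0,-\lambda^2)$ & $\lambda<1$, \ $\lambda\ne0$ \\
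\HH{+}{1}, \HH{+}{2} & $(\lambda,\pm a_+,a_+)$ & $\lambda<\frac12$ \\
\HH{+}{3} & $(\lambda,0,-\lambda^2)$ & $\lambda>1$ \\
\HH{0}{1}, \HH{0}{2} & $(\frac12,\pm\frac12,\frac12)$ & \\
\HH{0}{3} & $(1,0,-1)$ & \\
\bottomrule
\end{tabular}
\caption{The bifurcations of~\eqref{ham}. Where two families share a
row, the first takes the upper sign. The families \CS{3} and \CS{4}
each comprise both signs of~$\mu$.\label{tab}}
\end{table}

\begin{proposition}[{\cite[proposition~11]{EHM}}]\label{main}
Apart from the resonance $(\lambda,\mu,\ell)=(0,0,0)$, the bifurcation
diagram of~\eqref{ham} is the union of the families in
table~\ref{tab}, and these have the types listed there.
\end{proposition}

\begin{proof}
The Hamiltonian Hopf rows are lemma~\ref{tips}, since
$\lambda=w-\frac12w^2$ means $w=1\pm\sqrt{1-2\lambda}$, and then
$\frac12w^2=w-\lambda=a_\pm$.

By lemmas \ref{type} and~\ref{key} the cusps are given by
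$r(r+\theta)=0$. For $r=0$ and $0<|\theta|\le1$, formula~\eqref{par}
is~\CB{3}. For $\theta=-r$ and $0<r<1$ it gives $r^4=2\lambda-1$,
$|\mu|=\lambda-r^2$ and $\ell=1-\lambda-r^2$, that is, \CB{1}
and~\CB{2}.

All other $(r,\theta)$ give centre-saddle bifurcations, and the lines
$\theta=\pm r$ divide them into the three groups below. For
fixed~$\lambda$ we have $\theta=c^3/r^3$, which with $r_*=|c|^{3/4}$
yields the last column.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
   \CS{1},\CS{2}: & |\theta|<r<1 \ \text{ or }\ 1<r<\theta
      & c>-1,\ \ r_*<r<1 \ \text{ or }\ 1<r<r_* \\[2pt]
   \CS{3}: & 0<r<\theta\le1 \ \text{ or }\ 1\le\theta<r
      & c>0,\ \ c\le r<r_* \ \text{ or }\ r_*<r\le c \\[2pt]
   \CS{4}: & 0<r<-\theta\le1
      & -1<c<0,\ \ |c|\le r<r_*
\end{array}
\]
Now $a = 1-\lambda-\frac12(r^2+c^3/r^2)$. For $c>0$ this function
of~$r$ increases to its maximum $a_-$ at~$r_*$ and then decreases. For
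$c\le0$ it decreases throughout and equals $1-\lambda$ at~$r_*$. It
takes the value $0$ at $r=1$ and $a_0$ at $r=|c|$. These are the
ranges in the table.

It remains to verify~\eqref{muell}. From $\Delta=r^2q$,
$p=(1-r^2)^2q$ and \eqref{par} we get
\[
   (1-2\lambda)p = \Delta\,\theta r(1-r^2)^2
   = 2\Delta\bigl(\lambda(1-r^2)-a\bigr), \qquad
   p+2w\Delta = 2\lambda q .
\]
By~\eqref{root}, $1-r^2=w+\sgn(\theta-r)\sqrt\Delta$. So \eqref{muell}
holds with the sign of $\lambda(\theta-r)$. As $\lambda>0$ on the
rectangle and $\lambda<0$ on the quadrant, this sign is $+$ on~\CS{3}
and $-$ on the other families.
\end{proof}

\begin{remark}
Formula~\eqref{par} also shows how the families meet. The edge $r=1$
gives \HH{-}{3}, where \CS{1} meets~\CS{2}. The diagonal $\theta=r$
gives \HH{-}{2} and~\HH{-}{1}, where \CS{1} and~\CS{2} respectively
meet~\CS{3}. The family \CS{4} meets \CS{1} and~\CS{2} along
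$\theta=-r$, and \CS{3} along $r=0$, where the sign of~$\theta$ is
immaterial. The points $(r,\theta)=(0,0)$ and $(1,-1)$ give the
degenerate Hamiltonian Hopf bifurcations, and $(1,1)$ gives the
resonance.
\end{remark}

\section{Monodromy}\label{mon}

In~\cite{EHM} the monodromy is obtained from the general theory
of~\cite{EM}. We compute it directly from local sections of the
$\T^2$--action. The idea is close to the rotation forms
of~\cite{EGMS} and to the jump of Chern numbers in~\cite{MBE}.

Fix $\lambda$. Since $\cH_\lambda\to\infty$ as $R\to\infty$, the
fibres of $(N,L,\cH_\lambda)$ are compact. A \emph{regular torus} is
the $3$--torus over a periodic orbit~$O$ of the reduced system.
Regular tori are locally parametrised by $(\mu,\ell,h)$. We consider
arbitrary loops of them, so other components of the fibres are allowed
to become singular and island monodromy is included.

Let $\eps_1,\eps_2,\eps_3$ be the standard basis of~$\Z^3$. The
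winding numbers of $z_1,z_2,z_3$ identify $H_1(\T^2)$ with the
lattice~$\Lambda$ of integer vectors with sum zero. The flows of $N$
and~$J$ give the basis $g_N=\eps_1-\eps_2$, $g_J=\eps_1-\eps_3$. We
complete it to a homology basis of the regular torus by a cycle~$g$
that covers $O$ once, against the flow; this orientation reproduces
the signs of~\cite{EHM}. Transport around a loop fixes $\Lambda$ and
sends $g$ to $g+\vec m$, where $\vec m\in\Lambda$ is the
\emph{monodromy vector}. After a small deformation the loop avoids
$\mu=\ell=0$ and crosses the walls transversely.

\begin{lemma}\label{cross}
The monodromy vector is $\vec m=\sum n\,(\eps_j-\eps_i)$. The sum runs
over all crossings from a sector $W_i$ to a sector~$W_j$, and $n$ is
the winding number about $Z=0$ of the orbit~$O$ at the crossing,
oriented by the flow.
\end{lemma}

\begin{proof}
Over the closure of $W_i$ the two co-ordinates other than $z_i$ do not
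vanish on a regular torus. Making them positive lifts~$O$ and gives a
continuous choice $g_i$ of~$g$. On a wall the tip is an equilibrium,
so $Z\ne0$ on~$O$, and the three winding numbers of~$g_i$ form the
vector $-n\eps_i$. Thus $g_i=g_j+n(\eps_j-\eps_i)$ at each crossing.
\end{proof}

\noindent
The $k$th \emph{thread} consists of the values $(\mu,\ell,h_c)$ over
the $k$th wall with $w^2<d$. The third thread, $\ell<-\lambda^2$,
exists for all~$\lambda$. The first two, $a_-<\ell<a_+$, exist exactly
for $\lambda<\frac12$. Let $\gamma_k$ be a small loop around the $k$th
thread that passes from $W_{k+1}$ to $W_{k+2}$ above~$h_c$ and returns
below~$h_c$, with indices modulo~$3$.

\begin{proposition}[{cf.~\cite[section~5]{EHM}}]
In the basis $(g_N,g_J)$ the loops $\gamma_1,\gamma_2,\gamma_3$ have
the monodromy vectors $(1,-1)$, $(0,1)$ and $(-1,0)$. The monodromy
vectors of all loops span $\Lambda\cong\Z^2$ for $\lambda<\frac12$ and
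$\Z g_N$ for $\lambda\ge\frac12$.
\end{proposition}

\begin{proof}
On a thread $F=s^2\bigl(w^2-d+(w-1)s+\frac14s^2\bigr)$ has exactly one
root $R_+>a$, and it is simple. So the tip is the only equilibrium on
its level. Near the tip $|z_k|>|\lambda+R|$ and
$P'\ge|z_k|^2(|z_i|^2+|z_j|^2)\ge2|z_kX|$, so by~\eqref{eom} all
nearby equilibria have $z_i=z_j=0$. Hence the orbits through the
continuation of~$R_+$ form a loop of regular tori over~$\gamma_k$.

On the wall and for small $h-h_c\ne0$ we have $F(a)=(h-h_c)^2>0$. The
orbit $Y^2=-F(R)$ therefore has its other turning point $R_-$ slightly
above~$a$. It runs from $R_-$ to~$R_+$ through $Y>0$ and back through
$Y<0$, so
\[
   n=\tfrac12\bigl(\sgn X_1(R_-)-\sgn X_1(R_+)\bigr).
\]
The second sign does not change with~$h$. The first is the sign of
$h-h_c$, by~\eqref{cone} with $|\xi|=s$ small and $w^2<d$. Thus $n$ is
larger by~$1$ above~$h_c$ than below, and lemma~\ref{cross} gives
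$\vec m=\eps_{k+2}-\eps_{k+1}$. These are the three stated vectors.

It remains to show for $\lambda\ge\frac12$ that the third component of
every $\vec m\in\Z^3$ vanishes. Loops persist under small changes
of~$\lambda$, so let $\lambda>\frac12$. On the boundary $\ell=|\mu|$
of~$W_3$ the tip is the only point of minimal energy, because there
\[
   \cH_\lambda-h_c \;\ge\;
   \tfrac12(R-\ell)\bigl(2\lambda-1+(\sqrt{R+\ell}-1)^2\bigr).
\]
Inside $W_3$ the point of minimal energy is unique as well. Otherwise
$F$ has two double roots $b,b'>\ell$, so $F=Q^2$ with
$Q=\frac12(R-b)(R-b')$. Then $P=X_1^2-Q^2$ forces
\[
   Q-X_1=(R-e_i)(R-e_j), \qquad -Q-X_1=R-e_k
\]
for some ordering of the roots. For $k=3$ the sum of these equations
gives $2\lambda=1$. For $k\ne3$ their difference gives
$2Q(\ell)=e_k-\ell<0$. Both are impossible.

The point of minimal energy therefore varies continuously over the
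closure of~$W_3$, and it never lies on~$O$. The winding number of $O$
about it is constant during each passage through~$W_3$, and equals $n$
at entry and at exit. The two contributions to the third component
of~$\vec m$ cancel.
\end{proof}

\section{Conclusions}\label{con}

The four centre-saddle surfaces and the three cusp curves of the
axially symmetric $1{:}1{:}{-}2$~resonance are pieces of the single
family~\eqref{par}, and the subcritical Hamiltonian Hopf bifurcations
lie on its edges. This proves the whole bifurcation diagram by hand.
We have not revisited the further topics of~\cite{EHM}: the case
$\kappa=0$, the modulus of the degenerate Hamiltonian Hopf
bifurcation, and the shape of the set of critical values with the
fundamental group of its complement.

The factorisations in~\eqref{par} reflect the symmetry between the
three oscillators. On the rectangle write $r=\cos(A+B)$,
$\theta=\cos(A-B)$ and $C=\pi-A-B$. The three numbers $|z_j|^2$ at the
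equilibrium are then the pairwise products of $\sin^2A$, $\sin^2B$ and
$\sin^2C$, while $w-1=\cos A\cos B\cos C$. The three cusp curves
correspond to one of the three angles being a right angle.

\appendix

\section{Comparison with the formulas of~\cite{EHM}}

Multiplying out~\eqref{muell} gives
\begin{align*}
   (2\lambda-1)\mu_\pm^2
      &= \pm2|\lambda|\Delta^{3/2}+2(\lambda-1)w^3+2\lambda^3+3a^2, \\
   2\lambda\ell_\pm &= \mu_\pm^2-2w^3+3a^2+6a\lambda .
\end{align*}
With $w=\lambda+a$ these are the expressions
in~\cite[appendix~A]{EHM} for $\kappa=1$. There $a_0$ is defined
implicitly, as the root of
\[
   g(a)=4a^3+12(\lambda-1)a^2+(12\lambda^2-18\lambda+9)a
        +4\lambda^2(\lambda-1).
\]
With $t=2(w-1)$ we have $t+c+c^2=2(a-a_0)$ and
\[
   2g(a)=t^3+c^3+c^6-3tc^3
   =(a-a_0)\bigl[(t-c)^2+(t-c^2)^2+(c-c^2)^2\bigr].
\]
So our $a_0$ is the only real root for $\lambda\ne0,\frac12$, which
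covers all of \CS{3} and~\CS{4}.

Table~\ref{tab} thus agrees with \cite[table~3]{EHM}, with two
adjustments. We include the end point $a=a_0$, at which $\mu=0$ and
the two halves of \CS{3} or~\CS{4} join. We also list the resonance
separately from the three subcritical families that pass through it.

\end{document}
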